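\documentclass[11pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem*{maintheorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}[lemma]{Proposition}

\newcommand{\C}{\mathbb C}
\newcommand{\PP}{\mathbb P}
\newcommand{\TT}{\mathbb T}
\newcommand{\g}{\mathfrak g}
\newcommand{\cO}{\mathcal O}
\newcommand{\cM}{\mathcal M}
\newcommand{\cX}{\mathcal X}
\newcommand{\cY}{\mathcal Y}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Pic}{Pic}

\title[Rigidity of the double Cayley Grassmannian]{A short proof of the deformation rigidity of the double Cayley Grassmannian}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Kim and Park proved that the double Cayley Grassmannian $S$, the smooth equivariant compactification of $G_2$ with Picard number one, has no smooth projective degeneration other than itself. We give a short proof. In exponential coordinates, any such degeneration is a rescaling $v\mapsto\varepsilon v$ of the Lie algebra. If $\varepsilon\to0$, the inversion of $G_2$ specializes to an element of a connected group commuting with a maximal torus. This is impossible, because inversion exchanges two isolated fixed points of that torus on $S$.
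\end{abstract}

\maketitle

\section{Introduction}

The double Cayley Grassmannian $S$ is the unique smooth projective equivariant compactification of the complex group $G_2$ with Picard number one. It is a Fano manifold of dimension $14$, described by Ruzzi \cite{R} and Manivel \cite{M}. We give a new proof of the following result of Kim and Park \cite[Theorem 1.1]{KP}.

\begin{maintheorem}
Let $\pi\colon\cX\to\Delta$ be a smooth projective morphism from a complex manifold to the unit disc. If $X_t=\pi^{-1}(t)$ is biholomorphic to $S$ for every $t\ne0$, then $X_0$ is biholomorphic to $S$.
\end{maintheorem}

\subsection*{Previous work}
The proof in \cite{KP}, which to our knowledge is the only one in the literature, has three stages.
\begin{enumerate}
\item Results of Hwang \cite{H} and Hwang--Mok \cite{HM} show that the tangent directions of lines through a general point form the same projective variety on $X_0$ as on $S$.
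\item If $X_0\not\cong S$, then $X_0$ is an equivariant compactification of $\mathbb G_a^{14}$. This uses the computation of $\Aut^0(S)$, the vanishing of $H^1(S,T_S)$, the Fu--Hwang classification of projective varieties with nonzero prolongation, and the local and global theory of flat cone structures.
\item That case is excluded by reduction to a family of surfaces, following Fu--Li \cite{FL}. This uses the moment polytope of $S$, the Weyl group action on Picard groups, and the structure theory of equivariant compactifications of $\mathbb G_a^2$.
\end{enumerate}
A general local classification of cone structures of adjoint type is due to Hwang--Li \cite{HL}; see also Liu \cite{L}. It gives another approach to stage (2), but leaves the flat case to be excluded.

\subsection*{What is new}
We replace stages (2) and (3) by two elementary arguments, which use none of the results listed in those stages.
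\begin{itemize}
\item Because the Cartan three-form is closed, a constant multiple of the Killing metric on $X_t$ extends across $t=0$ near a general point of $X_0$. Its geodesics give an explicit formula for the whole family. The formula shows that either $X_0\cong S$ or the dilations of the Lie algebra act on $X_0$.
\item The dilation by $-1$ is the limit of the inversion $g\mapsto g^{-1}$. Inversion exchanges two isolated torus fixed points of $S$, which an element of a connected group commuting with the torus cannot do.
\end{itemize}
These arguments occupy Sections 2 and 3. Stage (1) is common to both proofs, and its ideas are due to Hwang and Mok. In Section 4 we prove it directly, including the cases of \cite{H,HM} that it needs. Thus we rely only on the description of $S$, classical facts about $G_2$, and standard complex geometry, including the deformation theory of free rational curves.

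The idea of looking at the torus fixed locus of the family comes from \cite{FL}. Chen--Fu--Li \cite{CFL} used the involution of other symmetric varieties in a different way, through its action on the Mori cone of a surface. Step 1 below adapts the Lee form of conformal geometry.

Throughout, we shrink $\Delta$ whenever convenient.

\section{The variety $S$ and its inversion}

Let $G=G_2$, with Lie algebra $\g$, Killing form $\kappa$, and maximal torus $\TT$. Its seven-dimensional representation $V$ carries an invariant nondegenerate symmetric form $(\ ,\ )$ and an invariant cross product $\times$. We use the form to identify $\End V$ with $V\otimes V$.

By \cite[\S\S1--2]{M}, $S$ embeds $(G\times G)$-equivariantly in $\PP(\C\oplus V\otimes V)$ and spans it. The identity of $G$ is fixed by the diagonal subgroup, so after rescaling the two summands it is the point $[1:\mathrm{id}]$. Hence
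\[
S=\overline{\{[1:g]:g\in G\}}\subset\PP(\C\oplus\End V).
\]
In coordinates $[z:A]$, we have $G=S\cap\{z\ne0\}$. Inversion extends to the automorphism $\iota[z:A]=[z:A^{\top}]$ of $S$. We let $\TT$ act on $S$ by conjugation; this action commutes with $\iota$.

\begin{lemma}\label{swap}
The involution $\iota$ exchanges two distinct isolated points of $S^{\TT}$.
\end{lemma}

\begin{proof}
The space $V$ has a basis $e_0,e_{\pm1},e_{\pm2},e_{\pm3}$ of weights $0,\pm\chi_1,\pm\chi_2,\pm\chi_3$, where $\chi_1+\chi_2+\chi_3=0$. Moreover $(e_0,e_0)\neq0$ and $e_1\times e_2\ne0$. The weight space of $-\chi_3$ in $\C\oplus V\otimes V$ consists of the tensors
\[
A=a\,e_1\otimes e_2+b\,e_2\otimes e_1+c\,e_0\otimes e_{-3}+d\,e_{-3}\otimes e_0 .
\]
Its projectivization $P$ is a connected component of the fixed locus of $\TT$ in the ambient projective space.

The equations $(Au,Av)=z^2(u,v)$ and $Au\times Av=zA(u\times v)$ hold on $G$, hence on $S$. So if $[0:A]\in S\cap P$, both products vanish on the image of $A$, which is spanned by $ae_1,be_2,ce_0,de_{-3}$. This gives $c=0$ and $ab=0$. Applying $\iota$ gives $d=0$. Thus $S\cap P$ contains at most the two points $[0:e_1\otimes e_2]$ and $[0:e_2\otimes e_1]$, which $\iota$ exchanges.

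Both points lie in the unique closed $(G\times G)$-orbit of $\PP(V\otimes V)$, since $e_1$ and $e_2$ are extremal weight vectors. The nonempty closed invariant set $S\setminus G$ contains that orbit, so both points lie in $S$.
\end{proof}

Let $Z\subset\PP(\g)$ be the orbit of a highest root line, and let $\widehat Z\subset\g$ be its affine cone. We use the following classical facts.
\begin{itemize}
\item[(Z1)] $Z$ is a fivefold with $\Pic Z=\mathbb Z\,\cO(1)$, $K_Z=\cO(-3)$ and $H^0(Z,\cO(1))=\g^*$. It has a contact form in $H^0(Z,\Omega^1_Z(1))$. The tangent directions of the lines through any point of $Z$ form a twisted cubic (see \cite{LM}).
\item[(Z2)] $\Aut Z=G$ \cite{D}. Hence the stabilizer of $\widehat Z$ in $\mathrm{GL}(\g)$ is $\C^*\times\Ad G$.
\item[(Z3)] The kernel of the bracket $\bigwedge^2\g\to\g$ is irreducible, of dimension $77$.
\item[(Z4)] $\widehat Z=\{\xi\in\g:\xi^2=0\text{ on }V\}$. Indeed, the four nonzero nilpotent orbits have Jordan types $(2,2,1,1,1)$, $(3,2,2)$, $(3,3,1)$ and $(7)$.
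\end{itemize}

If $1+s\xi\in G$ for all $s\in\C$, then $\xi\in\g$, and orthogonality gives $(1-s\xi)(1+s\xi)=1$, so $\xi^2=0$. Conversely, $1+s\xi=\exp(s\xi)\in G$ for $\xi\in\widehat Z$. So the tangent vectors to the lines of $S$ through $y\in G$ form the left translate $y\cdot\widehat Z$, as is known from \cite{M}.

\section{Proof of the theorem}

For each $t\ne0$, fix an identification $X_t=S$. No continuity in $t$ is required. We start from the following form of stage (1), proved in Section 4.

\begin{proposition}\label{frame}
There are an open set $U\subset\cX$ meeting $X_0$ and a holomorphic trivialization $\varphi\colon U\times\g\to T_{\cX/\Delta}|_U$ such that $\varphi_y(\widehat Z)=y\cdot\widehat Z$ whenever $t\ne0$ and $y\in U_t\cap G$. Here $U_t=U\cap X_t$.
\end{proposition}

We may assume that $U$ is the product of a polydisc with $\Delta$, and that $\pi$ is the projection.

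\subsection*{Step 1. The Killing metric extends}
The form $\kappa$ and the three-form $\kappa([\,\cdot\,,\cdot\,],\cdot\,)$ define a bi-invariant holomorphic metric $q_G$ and a bi-invariant closed three-form $\omega_G$ on $G$. Through $\varphi$, they also define a metric $q$ and a three-form $\omega$ on the fibres of $U\to\Delta$, holomorphic on all of $U$. By (Z2), for $t\ne0$ there is a nowhere vanishing holomorphic function $\lambda_t$ on $U_t\cap G$ such that
\[
\varphi_y(v)=\lambda_t(y)\;y\cdot\Ad(a_y)v\qquad\text{for some }a_y\in G.
\]
So on $U_t\cap G$ we have $q=\lambda_t^{-2}q_G$ and $\omega=\lambda_t^{-3}\omega_G$. Writing $d$ for the derivative along the fibres, we get
\[
d\omega=-3\,d\log\lambda_t\wedge\omega .
\]

The map $\alpha\mapsto\alpha\wedge\omega$ on relative one-forms is injective at every point of $U$, because its kernel is a proper submodule of the irreducible module $\g^*$. Its image is therefore a subbundle. This subbundle contains $d\omega$ on a dense set, hence everywhere. So $d\omega=-3\alpha\wedge\omega$ for a unique holomorphic relative one-form $\alpha$ on $U$.

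On $U_t\cap G$ we have $\alpha=d\log\lambda_t$. Hence $d\alpha=0$ on $U$, and $\alpha=dh$ for some $h\in\cO(U)$. Replace $\varphi$ by $e^{-h}\varphi$. Since $U_t\cap G$ is connected, $\lambda_t$ becomes a constant $\varepsilon_t\in\C^*$, and
\[
q=\varepsilon_t^{-2}q_G\quad\text{on }U_t\cap G\qquad(t\ne0).
\]

It follows that $U_t\subset G$ for $t\neq 0$. Indeed, a basis of left-invariant vector fields extends to $S$ and becomes linearly dependent at each point of $S\setminus G$. But its Gram matrix for $q$ is constant and invertible on $U_t\cap G$, hence on $U_t$.

\subsection*{Step 2. The family is a rescaling}
Choose a holomorphic section $x\colon\Delta\to U$. For each $t\ne0$, change the identification $X_t=S$ by an element of $G\times G$ so that $x(t)=1$ and $\varphi_{x(t)}=\varepsilon_t\,\mathrm{id}_\g$.

Let $\psi_t(v)$ be the point at time one on the geodesic of $(U_t,q)$ that starts at $x(t)$ with velocity $\varphi_{x(t)}(v)$. The geodesic equation is holomorphic in all variables, including $t$. So for a small ball $B\subset\g$ about $0$, the map $(v,t)\mapsto\psi_t(v)$ is a holomorphic open embedding $B\times\Delta\to U$. The geodesics of $q_G$ through $1$ are the one-parameter subgroups, so
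\begin{equation}\label{exp}
\psi_t(v)=\exp(\varepsilon_tv)\qquad(t\ne0).
\end{equation}
Since $\psi_t$ is injective on $B$ and $\exp$ is not injective on $\g$, the numbers $\varepsilon_t$ are bounded. Choose nonzero $t_n\to0$ such that $\varepsilon_{t_n}$ converges to some $\varepsilon\in\C$.

The fibre $X_0$ is Fano: the family is topologically trivial and $b_2(S)=1$, so $-K_{\cX/\Delta}$ is a positive multiple of a relatively ample class. Choose $m>0$ such that $-mK$ is very ample on both $S$ and $X_0$. By Kodaira vanishing and base change, there are sections of $-mK_{\cX/\Delta}$ that restrict to a basis of $H^0(X_t,-mK_{X_t})$ for every $t$. They embed $\cX$ in $\PP^N\times\Delta$.

Pull these sections back by $\psi_t$, and trivialize $K_\g$ by a constant volume form. We obtain a vector of holomorphic functions
\[
\sigma(v,t)=(\sigma_0(v,t),\dots,\sigma_N(v,t)).
\]
For each $t$, their germs at $v=0$ form a basis of a vector space $F_t$. This space determines $X_t$, which is the Zariski closure of the image of the germ $v\mapsto[\sigma(v,t)]$. Let $F$ be the space of germs obtained in the same way from $H^0(S,-mK_S)$ and the chart $\exp$. By \eqref{exp},
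\begin{equation}\label{rescale}
F_t=\{f(\varepsilon_tv):f\in F\}\qquad(t\ne0).
\end{equation}

Choose $N+1$ Taylor coefficients that are linear coordinates on $F_0$, and hence on $F_t$ for small $t$. Cramer's rule in these coordinates shows that if $f_n\in F_{t_n}$ converges coefficientwise, then its limit lies in $F_0$.

If $\varepsilon\ne0$, this gives $F_0=\{f(\varepsilon v):f\in F\}$. Therefore $X_0\cong S$.

\subsection*{Step 3. The case $\varepsilon=0$ is impossible}
Suppose that $\varepsilon=0$. Choose a basis $f_0,\dots,f_N$ of $F$ adapted to the order of vanishing at $0$. Its lowest homogeneous terms $p_0,\dots,p_N$ are linearly independent, and
\[
\varepsilon_{t_n}^{-\deg p_i}f_i(\varepsilon_{t_n}v)\longrightarrow p_i(v).
\]
So $F_0$ is spanned by homogeneous polynomials. The dilations $v\mapsto cv$ therefore define an action of $\C^*$ on $X_0$.

Let $\Gamma=\Ad(\TT)\times\{\pm1\}\subset\mathrm{GL}(\g)$. In the chart $\exp$, this group acts by conjugations and inversion, which are automorphisms of $S$. So $\Gamma$ preserves $F$, and by \eqref{rescale} there are unique matrices $R(\gamma,t)$ with
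\[
\sigma(\gamma v,t)=R(\gamma,t)\,\sigma(v,t)\qquad(\gamma\in\Gamma,\ t\ne0).
\]
By Cramer's rule again, $R$ extends holomorphically to $\Gamma\times\Delta$, and the identity persists at $t=0$. Thus $\Gamma$ acts holomorphically on $\cX$ over $\Delta$. The element $-1$ acts as $\iota$ on $X_t$ for $t\ne0$, and as the dilation by $-1$ on $X_0$.

The fixed locus $\cX^{\TT}$ is a closed submanifold, with tangent spaces $(T_y\cX)^{\TT}$. The differential of $\pi$ is invariant, so it remains surjective on these spaces. By Ehresmann's theorem, $\cX^{\TT}\to\Delta$ is topologically trivial. The inclusions of the fibres therefore give $\Gamma$-equivariant bijections between sets of connected components:
\[
\pi_0(S^{\TT})\cong\pi_0(\cX^{\TT})\cong\pi_0(X_0^{\TT}).
\]
The element $-1$ acts trivially on the right, because on $X_0$ it belongs to the connected group $\C^*$, which commutes with $\TT$. It acts nontrivially on the left by Lemma~\ref{swap}. This contradiction proves the theorem. \qed

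\section{Lines in a family: proof of Proposition \ref{frame}}

Lemmas \ref{span} and \ref{rigidZ} below are versions of results of \cite{HM} and \cite{H}. We include their proofs for completeness.

Let $\cY\to\Delta$ be a smooth projective family whose fibres $Y_t$, $t\ne0$, are all isomorphic to $S$ or all isomorphic to $Z$. As in Step 2, $Y_0$ is Fano. Kodaira vanishing and the exponential sequence give $\Pic\cY\cong\Pic Y_t\cong\mathbb Z$ for all $t$. Let $L$ be the relatively ample generator.

A \emph{line} is a map $f\colon\PP^1\to Y_t$ with $\deg f^*L=1$. It is \emph{free} if $f^*T_{Y_t}$ is globally generated. A line cannot degenerate to a reducible or multiple curve. So lines with a marked point, up to reparametrization, form a space $\cM$ that is projective over $\Delta$. Let $p\colon\cM\to\cY$ be evaluation at the marked point, and put $M_y=p^{-1}(y)$. We use three standard facts \cite[II.1 and II.3]{K}:
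\begin{itemize}
\item deformations of a free line are unobstructed, also with one point fixed, and $p$ is smooth at a free line;
\item every line through a general point of $Y_t$ is free;
\item a general deformation of a free line in $Y_t$ avoids any given subvariety of codimension at least two.
\end{itemize}
The non-free lines thus sweep out a closed analytic subset containing no fibre. Its complement $\cY^\circ$ is connected, and $p$ is smooth, projective and surjective over $\cY^\circ$.

Let $H$ be the line bundle on $\cM$ of cotangent spaces at the marked point. In both cases we shall check, before using what follows, that $(M_y,H)$ is independent of $y\in\cY^\circ$ up to isomorphism and that $H$ is very ample on $M_y$. The spaces $E_y=H^0(M_y,H)^*$ then form a vector bundle $E$ on $\cY^\circ$. Differentiation at the marked point gives maps $T_y^*Y_t\to H^0(M_y,H)$, whose duals form a holomorphic bundle map
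\[
\varphi\colon E\to T_{\cY/\Delta}|_{\cY^\circ}.
\]
A nonzero point of the affine cone $\widehat M_y\subset E_y$ is a line $f$ with $f(0)=y$, together with a nonzero tangent vector $\partial_s$ at $0\in\PP^1$. The map $\varphi_y$ sends it to $\partial_sf(0)$. So $W_y=\varphi_y(E_y)$ is the span of the velocities of the lines through $y$. These spaces form an algebraic distribution $W$ on a dense Zariski open subset of $Y_0$.

\begin{lemma}[Hwang--Mok]\label{span}
Suppose that $W\ne T_{Y_0}$. Near a general point $y\in Y_0$ there is a holomorphic one-form $\theta$ annihilating $W$ such that the skew form $\beta=\varphi_y^*(d\theta)$ on $E_y$ is nonzero and satisfies
\begin{equation}\label{isotropic}
\beta(\xi,\eta)=0\qquad\text{for all }\xi\in\widehat M_y\setminus\{0\},\ \eta\in T_\xi\widehat M_y .
\end{equation}
\end{lemma}

\begin{proof}
Extend $W$ to a subbundle of $T_{Y_0}$, of corank $r>0$, outside a set of codimension at least two. A general free line avoids that set and is tangent to $W$. Suppose that $W$ is integrable. Its conormal bundle is flat along the leaves, so it has degree zero on such a line. Its determinant therefore extends to the trivial line bundle on $Y_0$. This gives a nonzero holomorphic $r$-form, which cannot exist on a Fano manifold. Hence $W$ is not integrable, and near a general $y$ we can choose $\theta$ annihilating $W$ with $\beta\ne0$.

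Given $\xi$ and $\eta$, represent a curve in $\widehat M_y$ through $\xi$ with velocity $\eta$ by a family of lines $s\mapsto f(s,u)$ with $f(0,u)=y$. Then
\[
\partial_sf(0,0)=\varphi_y(\xi),\qquad \partial_uf(s,0)=s\,\varphi_y(\eta)+O(s^2).
\]
Near $(0,0)$ we have $\partial_sf\in W$ by definition. We claim that $\partial_uf\in W$ as well.

Fix small $u$ and $s_0\ne0$, and put $y'=f(s_0,u)$. The field $J=\partial_uf(\cdot,u)$ vanishes at $s=0$. So $\frac{s-s_0}{s}J$ is holomorphic on $\PP^1$. It vanishes at $s_0$, with derivative $J(s_0)/s_0$. By freeness, it is the variation field of a family of lines sending $s_0$ to $y'$. The velocities of these lines at $s_0$ all lie in $W_{y'}$. Differentiating in the parameter gives $J(s_0)/s_0\in W_{y'}$, as claimed.

Thus $f^*\theta=0$, and so $d\theta(\partial_sf,\partial_uf)=0$. Set $u=0$, divide by $s$, and let $s\to0$ to obtain \eqref{isotropic}.
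\end{proof}

\begin{lemma}[Hwang]\label{rigidZ}
If $Y_t\cong Z$ for all $t\ne0$, then $Y_0\cong Z$.
\end{lemma}

\begin{proof}
By (Z1) and the constancy of genus and degree, $(M_y,H)\cong(\PP^1,\cO(3))$ for all $y\in\cY^\circ$. So $E$ has rank $4<\dim Y_0$, and Lemma~\ref{span} applies. For the twisted cubic $(1,s,s^2,s^3)$, condition \eqref{isotropic} reads
\[
\beta_{01}=\beta_{02}=\beta_{13}=\beta_{23}=0,\qquad \beta_{12}=-3\beta_{03}.
\]
A nonzero solution is nondegenerate. Hence, at a general point of $Y_0$, the distribution $W$ has rank four and is a contact distribution.

By (Z1), the direct image of $\Omega^1_{\cY/\Delta}\otimes L$ on $\Delta$ has positive rank. Take a nonzero section $\vartheta$, and divide it by a power of $t$ so that $\vartheta_0=\vartheta|_{Y_0}\ne0$. The pullback of $\vartheta_0$ to a line is a section of $\cO_{\PP^1}(-1)$, hence zero. So $\ker\vartheta_0=W$ at a general point. Consequently $\vartheta_0\wedge(d\vartheta_0)^2$ is a nonzero section of $K_{Y_0}\otimes L^3\cong\cO_{Y_0}$, and it vanishes nowhere.

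We finish as in Gray's stability theorem. Since $H^1(\cY,L)=0$ by Kodaira vanishing, $\vartheta$ lifts to a section $\Theta$ of $\Omega^1_\cY\otimes L$. Then $\Theta\wedge(d\Theta)^2$ is a well-defined $L^3$-valued five-form on the sixfold $\cY$. Its restriction to the fibres near $Y_0$ vanishes nowhere, so its kernel is a line field transverse to these fibres. This lifts $\partial/\partial t$ to a holomorphic vector field, whose flow identifies $Y_0$ with the nearby fibres.
\end{proof}

\begin{proof}[Proof of Proposition \ref{frame}]
Take $\cY=\cX$. Suppose first that $y\in\cX^\circ$ lies in $G\subset X_t$, with $t\ne0$. By Section 2, taking tangent directions identifies $(M_y,H)$ with $(Z,\cO(1))$, and $\varphi_y(\widehat M_y)=y\cdot\widehat Z$.

Apply Lemma~\ref{rigidZ} to the restriction of $p$ over small discs in $\cX^\circ$. Discs in $X_t$ that lie in $G$ away from their centre show that $M_y\cong Z$ for all $y\in\cX^\circ\setminus X_0$. Discs transverse to $X_0$ then show this for all $y\in\cX^\circ$. The relation $3c_1(H|_{M_y})=c_1(M_y)$ persists by continuity, so $H$ restricts to $\cO(1)$ on every $M_y$.

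A proper holomorphic submersion with isomorphic fibres is locally trivial \cite{FG}. So near any point of $\cX^\circ$ we can trivialize $E$ holomorphically so that $(E_y,\widehat M_y)=(\g,\widehat Z)$. It remains to show that $\varphi_y$ is surjective at a general $y\in X_0$. It is then invertible on a neighbourhood $U$ of that point in $\cX$, since both bundles have rank $14$.

If it is not surjective, Lemma~\ref{span} gives a nonzero linear form on $\bigwedge^2\g$ that vanishes on the submodule
\[
Q=\operatorname{span}\{\xi\wedge[a,\xi]:\xi\in\widehat Z,\ a\in\g\}.
\]
Write $x_\nu$ for a root vector of weight $\nu$. Let $\mu$ be the highest root and $\delta$ the long simple root, so that $\mu-\delta$ is a root. The element $x_\mu\wedge[x_{-\mu},x_\mu]$ of $Q$ has nonzero bracket. The element $x_\mu\wedge[x_{-\delta},x_\mu]$ of $Q$ is nonzero and has zero bracket. So $Q$ surjects onto $\g$ and, by (Z3), contains the kernel of the bracket. Hence $Q=\bigwedge^2\g$, a contradiction.
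\end{proof}

\end{document}
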